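# Random minimal factorizations of a long cycle via bridges with exchangeable increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Féray and Kortchemski found the limit in distribution, in every regime of $K_n\to\infty$, of the non-crossing forest and the non-crossing partition formed by the first $K_n$ transpositions of a uniform minimal factorization of the $n$-cycle. We give a short proof of their whole theorem, including the description of the limits by Lévy and Brownian excursions.

The proof rests on an identity valid for all $n$ and $k$. After a shift by less than one unit, the first $k$ transpositions can be read from a single path with slope $-1$ and $k+1$ jumps at independent uniform times.

## 1. Introduction

### 1.1. Model and motivation

This article concerns the shape of a typical factorization of a long cycle into as few transpositions as possible. Write $[n]=\{1,\dots,n\}$ and $\gamma=(1,2,\dots,n)$. A *minimal factorization* is a sequence of $n-1$ transpositions of $[n]$ with product $\gamma$. Dénes [Dén59] showed that there are $n^{n-2}$ of them. Let $(t_1,\dots,t_{n-1})$ be one chosen uniformly at random, and set
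$$t_j=(a_j,b_j)\ \text{ with } a_j<b_j,\qquad \sigma_k=t_1\cdots t_k,\qquad \rho_k=t_{k+1}\cdots t_{n-1}.$$

When transpositions are drawn as chords of a disk, long chords first appear after about $\sqrt n$ steps. There are two earlier approaches to this phase transition.

- Féray and Kortchemski [FK18], who discovered it, code $\sigma_k$ by a two-type Bienaymé–Galton–Watson tree conditioned on its number of vertices of each type. They need local limit theorems for offspring laws depending on $n$, as well as estimates on degrees, subtrees and heights.
- Thévenin [Thé21] proves convergence as a process in $k/\sqrt n$, which also gives a simpler proof at a fixed time. He combines a bijection with labelled trees, a shuffling of their constrained labels, and a limit theorem for marked conditioned trees. A separate argument with reduced trees gives the description by Lévy processes.

We give a third proof, which uses no random trees.

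**Convention.** Products are read from left to right, so that $\sigma\tau$ sends $x$ to $\tau(\sigma(x))$.

### 1.2. An explicit construction of the first factors

Let $(U_i)_{i\ge0}$ be independent uniform variables on $(0,1)$. For a nonnegative sequence $\beta=(\beta_i)_{i\geq 0}$ with sum $1$, independent of $(U_i)$, set
$$Y_\beta(u)=\sum_{i\ge0}\beta_i\mathbf 1_{\{U_i<u\}}-u,\qquad 0\le u\le1,$$
and extend $Y_\beta$ to $\mathbb R$ with period $1$. This is a left-continuous bridge with exchangeable increments.

If a $1$-periodic function $Y$ reaches its minimum at a unique point $\theta$ modulo $1$, its *Vervaat transform* is $\mathcal VY(u)=Y(\theta+u)-Y(\theta)$. For any function $Y$, we write
$$d_Y(s)=\inf\{u>s: Y(u)\le Y(s)\}.$$

Let $w(m)=m^{m-1}/m!$. For $0\le k\le n-1$, let $M_0,\dots,M_k$ be random positive integers with sum $n$, whose law is proportional to $\prod_i w(m_i)$. Set
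$$\beta^{n,k}=(M_0/n,\dots,M_k/n,0,0,\dots),\qquad Y^{n,k}=Y_{\beta^{n,k}}.$$
The minimum of $Y^{n,k}$ is reached at a jump time. It is almost surely unique, because $nY^{n,k}(U_i)\equiv -nU_i$ modulo $1$.

**Proposition 1.1.** *Let $z(u)=n\,\mathcal VY^{n,k}(u/n)$ for $0\le u\le n$. List the jump times of $z$ in $(0,n)$ as $s_1,\dots,s_k$, by decreasing fractional part. Then the sequence of transpositions*
$$\big(\lceil s_j\rceil,\lceil d_z(s_j)\rceil\big),\qquad 1\le j\le k,$$
*has the law of $(t_1,\dots,t_k)$.*

The proof combines two known ideas. The first is the correspondence between factorizations and non-crossing chords spanning arcs of integer length. It appears in the work of Dougherty and McCammond [DM25], in connection with Thurston's degree-$d$-invariant laminations [T+20], and is close to the chord diagrams of Goulden and Yong [GY02]. The second is the coding of nested intervals by the paths $Y_\beta$, used by Aldous, Miermont and Pitman [AMP04] for $\mathbf p$-trees; see also Bertoin and Miermont [BM06].

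For $k=n-1$, the proposition is a continuous form of the Stanley–Biane bijection with parking functions [Sta97, Bia02]. T. Lévy [Lév11] used a different parking procedure to count prefixes of factorizations.

### 1.3. Convergence to random laminations

Place $x\in[n]$ at the point $e^{-2\pi \mathrm i x/n}$ of the unit circle $\mathbb S$. Let $\dot{\mathcal F}_k$ be the union of the segments joining $a_j$ to $b_j$ for $j\le k$. Let $\dot{\mathcal P}_k$ be the union, over the cycles of $\sigma_k$ of length at least $2$, of the boundaries of their convex hulls. Compact subsets of the closed disk are compared with the Hausdorff distance.

The limits are as follows. First, $\mathbf L_0=\mathbb S$. Next, $\mathbf L_\infty$ is Aldous' Brownian triangulation [Ald94]. It is the union of the segments $[e^{-2\pi \mathrm is},e^{-2\pi \mathrm it}]$ with $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$, where $\mathbf e$ is the normalized Brownian excursion.

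For $0<c<\infty$, let $X$ be the Lévy process with
$$\mathbb E[e^{-\lambda X_1}]=\exp\Big(c^2\big(1-\sqrt{1+2\lambda/c}\big)+\lambda c\Big),\qquad\lambda\ge0 .$$
Let $X^{\rm br}$ be its bridge from $0$ to $0$ in unit time, and let $X^{\rm exc}$ be the càdlàg Vervaat transform of this bridge. Then $\mathbf L_c$ is the closure of the union of $\mathbb S$ and the segments $[e^{-2\pi \mathrm is},e^{-2\pi \mathrm it}]$ with
$$0<s<1,\qquad t=\inf\{u>s: X^{\rm exc}_u\le X^{\rm exc}_{s-}\}.\tag{1}$$
These are the limits defined in [FK18]. It is observed there that the last union is already closed, a fact we do not need.

**Theorem 1.2** (Féray–Kortchemski). *Let $1\le K_n\le n-1$. The following convergences hold in distribution as $n\to\infty$.*

*(i) If $K_n\to\infty$ and $K_n/\sqrt n\to c\in[0,\infty)$, then $(\dot{\mathcal F}_{K_n},\dot{\mathcal P}_{K_n})\to(\mathbf L_c,\mathbf L_c)$.*

*(ii) If $K_n/\sqrt n\to\infty$ and $(n-K_n)/\sqrt n\to\infty$, then $(\dot{\mathcal F}_{K_n},\dot{\mathcal P}_{K_n})\to(\mathbf L_\infty,\mathbf L_\infty)$.*

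*(iii) If $(n-K_n)/\sqrt n\to c\in[0,\infty)$, then $\dot{\mathcal F}_{K_n}\to\mathbf L_\infty$ and $\dot{\mathcal P}_{K_n}\to\mathbf L_c$.*

**Strategy of the proof.** Section 2 proves Proposition 1.1. Since the jump times do not depend on $n$, only the jump sizes remain to be studied. In Section 3, Stirling's formula shows that they converge in $\ell^1$ when $k/\sqrt n\to c<\infty$, so that the paths converge *uniformly*. A diagonal argument then gives a Brownian limit when $k/\sqrt n$ tends to infinity slowly.

In Section 4, a single deterministic lemma passes from paths to chords for all $c\in[0,\infty]$. Larger values of $k$ require no estimate, because the first few and the last few factors already trace the same Brownian triangulation, and this determines both limits.

We take from [FK18] the count of completions by shuffles, the symmetry between $k$ and $n-1-k$, and the use of the maximality of $\mathbf L_\infty$. All three are proved below. Apart from textbook facts, we rely on the formulas of Dénes and Borel–Tanner, a size-biasing formula for subordinators, Donsker's theorem for weighted empirical processes, and Vervaat's theorem.

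**Perspective.** The construction treats one value of $k$ at a time. It does not recover the convergence of processes obtained in [Thé21].

## 2. Minimal factorizations and nested intervals

In this section, $n$ and $0\le k\le n-1$ are fixed.

| Notation | Meaning |
|---|---|
| $I_j$, $A_i$ | The integer interval $\{a_j+1,\dots,b_j\}$; the atoms of $I_1,\dots,I_k$ |
| $J_j=(s_j,d_j]$ | The real interval $(a_j,b_j]$, shifted to the left by $\xi_j$ |
| $D_i$, $m_i$ | The face of $J_i$; its length |

### 2.1. Prefixes and their atoms

Consider any transpositions $\tau_j=(a_j,b_j)$, $1\le j\le k$, with $a_j<b_j$. They form a *prefix* if they are the first $k$ terms of a minimal factorization. Set $I_j=\{a_j+1,\dots,b_j\}$. Two elements of $[n]$ are in the same *atom* if they belong to exactly the same sets among $I_1,\dots,I_k$. A cycle is *increasing* if it can be written $(x_1,\dots,x_r)$ with $x_1<\dots<x_r$.

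**Lemma 2.1.** *The sequence $(\tau_1,\dots,\tau_k)$ is a prefix if and only if*
$$a_j\in I_i\iff b_j\in I_i\qquad\text{for all } 1\le i<j\le k.\tag{2}$$
*In that case $\tau_k\cdots\tau_1\gamma$ has $k+1$ cycles, they are increasing, and their supports are the atoms. The number of minimal factorizations extending the prefix is $(n-1-k)!\prod_{A}w(|A|)$, where $A$ runs over the atoms.*

*Proof.* Multiplication by $(a,b)$ splits a cycle if this cycle contains both $a$ and $b$, and merges two cycles otherwise. Hence the least number of transpositions whose product is a given permutation with $r$ cycles is $n-r$. Set $\rho_0=\gamma$ and $\rho_j=\tau_j\rho_{j-1}$. We have a prefix exactly when $\rho_k$ is a product of $n-1-k$ transpositions, that is, when each of the $k$ steps is a split.

Suppose by induction that the cycles of $\rho_{j-1}$ are increasing and supported by the atoms of $I_1,\dots,I_{j-1}$. Step $j$ is a split if and only if $a_j$ and $b_j$ lie in one such atom $A$, which is (2) for this $j$. The two new cycles are then increasing, with supports $A\cap I_j$ and $A\setminus I_j$.

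To finish the induction, we check that $I_j$ cuts no other atom $A'$. Some $I_i$ with $i<j$ contains exactly one of $A$ and $A'$. If it contains $A$, then $I_j\subset I_i$, so $I_j$ misses $A'$. If it contains $A'$, then it avoids $a_j$ and $b_j$, so it is either contained in $I_j$ or disjoint from it.

Finally, every later step of a minimal factorization is also a split. The extensions are therefore the shuffles of minimal factorizations of the cycles of $\rho_k$. By Dénes' formula, there are $(n-1-k)!\prod_A |A|^{|A|-2}/(|A|-1)!$ of them. ∎

**Lemma 2.2.** *The uniform minimal factorization has the following properties.*

*(i) For $j\le k$, the points $a_j$ and $b_j$ lie in the same cycle of $\sigma_k$. If $x<y$ lie in the same cycle of $\sigma_k$, then $\{x+1,\dots,y\}$ is a union of atoms of $I_1,\dots,I_k$.*

*(ii) The last $k$ factors have the same joint law as the first $k$. In particular, the cycles of $\sigma_k$ are increasing.*

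*Proof.* From $\sigma_0$ to $\sigma_{n-1}$, the number of cycles drops from $n$ to $1$, so every step is a merge. The cycles of $\sigma_k$ are thus the components of the graph with edges $t_1,\dots,t_k$. The set $\{x+1,\dots,y\}$ is the symmetric difference of the $I_j$ along a path from $x$ to $y$. This proves (i).

The map $(\tau_1,\dots,\tau_{n-1})\mapsto(\tau_2,\dots,\tau_{n-1},\gamma^{-1}\tau_1\gamma)$ permutes the minimal factorizations. Iterating it gives the first claim of (ii). Hence $\sigma_k$ has the law of $\rho_{n-1-k}$, whose cycles are increasing by Lemma 2.1. ∎

### 2.2. Proof of Proposition 1.1

Call $s=(s_1,\dots,s_k)\in(0,n)^k$ *ordered* if its fractional parts are nonzero and strictly decreasing. A *nested family* consists of $J_0=(s_0,d_0]=(0,n]$ and subintervals $J_j=(s_j,d_j]$, $1\le j\le k$, such that $s$ is ordered, all lengths are positive integers, and any two intervals are nested or disjoint.

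**Step 1: from prefixes to nested families.** Subintervals of $J_0$ with positive integer lengths and ordered left endpoints can be written uniquely as
$$J_j=(a_j-\xi_j,\ b_j-\xi_j],\qquad a_j<b_j\text{ in }[n],\qquad 0<\xi_1<\dots<\xi_k<1 .$$
Their endpoints are all distinct. Put $a_0=\xi_0=0$ and $I_0=[n]$. For $x\in[n]$ and $\xi_i<\eta<1$,
$$x-\eta\in J_i\iff x\in I_i.\tag{3}$$
Taking $\eta=\xi_j$, we see that (2) says that $J_i$ contains both or neither of the endpoints of $J_j$. This means that $J_i$ and $J_j$ are nested or disjoint. Nested families therefore correspond bijectively to pairs made of a prefix and a vector $\xi$.

The *face* $D_i$ is what remains of $J_i$ after removing all the $J_j\subsetneq J_i$. The faces partition $(0,n]$. The length $m_i$ of $D_i$ is an integer, and it is positive because $D_i$ contains a left neighbourhood of $d_i$.

Fix $\eta\in(\xi_k,1)$. By (3), the atoms are the sets $A_i=\{x\in[n]:x-\eta\in D_i\}$. A half-open interval of integer length $\ell$ contains exactly $\ell$ points of $\mathbb Z-\eta$, so $|A_i|=m_i$.

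For example, take $n=6$, the prefix $(1,3),(1,5)$, and $\xi=(0.2,0.7)$. Then $J_1=(0.8,2.8]$ lies inside $J_2=(0.3,4.3]$. The three faces have length $2$, and the atoms are $A_0=\{1,6\}$, $A_1=\{2,3\}$ and $A_2=\{4,5\}$.

**Step 2: from nested families to paths.** Given an ordered $s$ and positive integers $m_0,\dots,m_k$ with sum $n$, set
$$z(u)=\sum_{i=0}^k m_i\mathbf 1_{\{s_i<u\}}-u,\qquad 0\le u\le n .$$
Let $\Omega$ be the set of pairs $(m,s)$ for which $z>0$ on $(0,n)$. We claim that recording face lengths and left endpoints is a bijection from nested families onto $\Omega$, with inverse given by $d_i=d_z(s_i)$.

Start with a nested family and let $u\in J_i$. The faces $D_j$ with $s_i\le s_j<u$ lie in $J_i$ and cover $(s_i,u]$. Hence
$$z(u)-z(s_i)=\sum_{j:\ s_i\le s_j<u}\operatorname{Leb}\big(D_j\cap(u,d_i]\big).$$
This vanishes for $u=d_i$, and the term $j=i$ is positive for $u<d_i$. So $d_i=d_z(s_i)$, and the case $i=0$ shows that $(m,s)\in\Omega$.

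Conversely, let $(m,s)\in\Omega$ and define $d_i=d_z(s_i)$. Then $d_0=n$, and $z(d_i)=z(s_i)$ because $z$ has no downward jumps. If $s_i<s_j<d_i$, then $z(s_j)>z(s_i)$, so $d_j<d_i$. The intervals $J_i=(s_i,d_i]$ are therefore nested or disjoint. The equality $z(d_i)=z(s_i)$ reads
$$d_i-s_i=\sum_{j:\ J_j\subset J_i}m_j .$$
So the lengths are integers and, by induction on inclusion, $D_i$ has length $m_i$. This proves the claim.

**Step 3: comparison of the laws.** Take the prefix $(t_1,\dots,t_k)$ and an independent uniform vector $\xi$ with $0<\xi_1<\dots<\xi_k<1$. By Lemma 2.1 and Steps 1 and 2, the pair $(m,s)$ has density proportional to $\prod_iw(m_i)$ on $\Omega$, with respect to counting measure times Lebesgue measure.

Now consider $Y^{n,k}$ and set $s_i=n\,((U_i-U_0)\bmod 1)$. The variables $s_1,\dots,s_k$ are independent, uniform on $(0,n)$ and independent of $M$. Conditionally on $(M,s)\in\Omega$, the pair $(M,s)$ thus has the density found above.

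This conditioning event says that $\theta=U_0$ and that $s$ is ordered. Almost surely, exactly one relabelling of the exchangeable pairs $(M_i,U_i)_{0\le i\le k}$ achieves it. Since $Y^{n,k}$ does not depend on the labels, the conditioning leaves its law unchanged. On the event, the path of Step 2 equals $n\,\mathcal VY^{n,k}(\cdot/n)$. The proposition follows, since $a_j=\lceil s_j\rceil$ and $b_j=\lceil d_z(s_j)\rceil$. ∎

### 2.3. Reading the cycles on the path

We keep this construction and its notation. Call an index $i\le k$ *tied* if $a_i=a_j$ for some other $j\le k$, and let $\delta$ be the sum of the $m_i$ over tied indices.

**Lemma 2.3.** *We have $\mathbb E[\delta]\le 2k$. If $x<y$ lie in the same cycle of $\sigma_k$, then*
$$\max\big(z(x-\eta),z(y-\eta)\big)\le\min_{[x-\eta,\,y-\eta]}z+\delta+1.$$

*Proof.* A tie requires two of $U_0,\dots,U_k$ to be within $1/n$ of each other modulo $1$. Given $M$, each $U_i$ has such a neighbour with probability at most $2k/n$. Since $\sum M_i=n$, we get $\mathbb E[\delta]\le2k$.

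For $v\in[n]$, let $W(v)$ be the number of integers larger than $v$ whose atom meets $[v]$. By Lemma 2.2 (i), the set $\{x+1,\dots,y\}$ is a union of atoms. The integers counted by $W(x)$ therefore all exceed $y$, and
$$W(x)=W(y)\le W(v)\qquad\text{for }x\le v\le y .$$
On the other hand,
$$W(v)=\sum_{i:\ \min A_i\le v}m_i-v,\qquad z(v-\eta)-\eta=\sum_{i:\ a_i+1\le v}m_i-v .$$
We have $\min A_i\ge a_i+1$, with equality unless $i$ is tied. Thus $0\le z(v-\eta)-\eta-W(v)\le\delta$. The result follows because $z$ decreases by at most $1$ on an interval of length $1$. ∎

## 3. Limit theorems for bridges with exchangeable increments

In this section we find the limits of the paths $Y^{n,k}$.

| Notation | Meaning |
|---|---|
| $\beta^c$, $Y^c$ | The limiting jump sizes; the limiting bridge |
| $p_\ell(m)$ | The Borel–Tanner probabilities |
| $\kappa(\beta)$ | The ratio $\max_i\beta_i/\lVert\beta\rVert_2$ |

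### 3.1. The limiting bridges

Let $g_0,g_1,\dots$ be the squares of independent standard Gaussian variables, and let $S_i=g_0+\dots+g_{i-1}$. Set $\beta^0=(1,0,0,\dots)$ and, for $0<c<\infty$,
$$\beta^c_i=\frac{c^2}{c^2+S_i}-\frac{c^2}{c^2+S_{i+1}},\qquad i\ge0 .$$
These numbers are positive and sum to $1$. This sequence, and its role as a limit of tree sizes in random forests, come from the work of Aldous and Pitman [AP98] on the additive coalescent.

Write $v_i=1-y_0-\dots-y_{i-1}$. The change of variables $g_i=c^2(1/v_{i+1}-1/v_i)$ is triangular, with $\partial g_i/\partial y_i=c^2/v_{i+1}^2$. It shows that $(\beta^c_0,\dots,\beta^c_{r-1})$ has density
$$f^c_r(y)=v_r^{-3/2}\,e^{-\frac{c^2}{2}\left(\frac1{v_r}-1\right)}\prod_{i=0}^{r-1}\frac{c}{v_i\sqrt{2\pi y_i}},\qquad y_i>0,\ v_r>0 .$$

Let $Y^c=Y_{\beta^c}$ for $c<\infty$. Let $Y^\infty$ be a standard Brownian bridge, extended periodically. Vervaat's theorem [Ver79] states that $\mathcal VY^\infty$ on $[0,1]$ has the law of $\mathbf e$. The next lemma serves only to recognize the limit for $0<c<\infty$.

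**Lemma 3.1.** *For $0<c<\infty$, the process $(cY^c(u+))_{0\le u\le1}$ has the law of $X^{\rm br}$.*

*Proof.* The process $T_u=u+X_u/c$ is an inverse Gaussian subordinator without drift [Kyp06, §1.2.5]. Its Lévy density and the density of $T_1$ are
$$\nu(y)=\frac{c\,e^{-c^2y/2}}{\sqrt{2\pi y^3}},\qquad q(y)=\frac{c\,e^{-c^2(y-1)^2/(2y)}}{\sqrt{2\pi y^3}} .$$
List its jumps on $[0,1]$ in size-biased order. Their times are independent, uniform, and independent of their sizes. By the size-biasing formula of Perman, Pitman and Yor [PPY92, §2], given $T_1=x$, the first $r$ sizes divided by $x$ have density
$$\frac{q(xv_r)}{q(x)}\prod_{i=0}^{r-1}\frac{xy_i\,\nu(xy_i)}{v_i}=f_r^{c/\sqrt x}(y).$$
So, given $T_1=x$, the sizes are distributed as $x\beta^{c/\sqrt x}$. The resulting conditional law of $T$ is weakly continuous in $x$. It is therefore the version that defines the bridges, and we take $x=1$. ∎

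### 3.2. Uniform convergence when $c$ is finite

Let $\tilde\beta^{n,k}$ be $\beta^{n,k}$ with its nonzero terms listed in size-biased order. This reordering does not change the law of $Y^{n,k}$.

**Proposition 3.2.** *Let $k=k_n\ge0$ satisfy $k_n/\sqrt n\to c\in[0,\infty)$. Then $\tilde\beta^{n,k}\to\beta^c$ in distribution in $\ell^1$. Consequently, there is a coupling in which $Y^{n,k}\to Y^c$ uniformly, almost surely.*

*Proof.* The Borel–Tanner formula (see [Pit06, Chapter 6]) states that, for $1\le\ell\le m$,
$$p_\ell(m):=e^{-m}\sum_{m_1+\dots+m_\ell=m}\ \prod_i w(m_i)=\frac\ell m\cdot\frac{e^{-m}m^m}{m!}\prod_{i=0}^{\ell-1}\Big(1-\frac im\Big).$$
By Stirling's formula, we always have $p_\ell(m)\le\ell/\sqrt{2\pi m^3}$, and
$$p_\ell(m)\sim\frac{\ell\,e^{-\ell^2/(2m)}}{\sqrt{2\pi m^3}}\qquad\text{as }m\to\infty\text{ with }\ell=O(\sqrt m).\tag{4}$$
With $n_i=n-m_0-\dots-m_{i-1}$ and $r\le k$, exchangeability gives
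$$\mathbb P\big(n\tilde\beta^{n,k}_i=m_i\text{ for all }i<r\big)=\frac{p_{k+1-r}(n_r)}{p_{k+1}(n)}\prod_{i=0}^{r-1}(k+1-i)\frac{m_i}{n_i}\,p_1(m_i).\tag{5}$$

Suppose that $c>0$ and take $m_i=\lceil ny_i\rceil$. By (4), the right side of (5) multiplied by $n^r$ tends to $f_r^c(y)$. Scheffé's lemma then gives convergence of the finite-dimensional distributions.

Suppose that $c=0$. If $k=0$, then $\tilde\beta^{n,k}=\beta^0$. Otherwise, for fixed $\varepsilon>0$, formula (5) with $r=1$ gives
$$\mathbb P\big(\tilde\beta_0^{n,k}\le1-\varepsilon\big)=O\Big(\sum_{m\le n}\frac{k+1}{n\sqrt m}\Big)=O\Big(\frac{k+1}{\sqrt n}\Big).$$
This tends to $0$, so the finite-dimensional distributions converge here too.

By Skorokhod's representation theorem, we may assume that every coordinate converges almost surely. All the sequences, including the limit, are nonnegative with sum $1$, so the convergence holds in $\ell^1$. Finally, use the same $(U_i)$ for every $n$ and note that $\|Y_\beta-Y_{\beta'}\|_\infty\le\|\beta-\beta'\|_1$. ∎

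### 3.3. A Brownian limit along a slow sequence

Let $\kappa(\beta)=\max_i\beta_i/\|\beta\|_2$. We use Donsker's theorem for weighted empirical processes, a special case of [Kal73, Theorem 2.3]:

> If the random sequences $\beta^n$ are independent of $(U_i)$ and $\kappa(\beta^n)\to0$ in probability, then $Y_{\beta^n}(\cdot+)/\|\beta^n\|_2$ converges in distribution to a standard Brownian bridge for the Skorokhod topology.

As the limit is continuous, this convergence can be realized uniformly and almost surely.

**Proposition 3.3.** *Let $R_n\le n-1$ satisfy $R_n/\sqrt n\to\infty$. There are integers $k_n\le R_n$ and a coupling in which $Y^{n,k_n}/\|\beta^{n,k_n}\|_2\to Y^\infty$ uniformly, almost surely.*

*Proof.* We first let $c\to\infty$ in the identity
$$c^2\beta_i^c=\frac{g_i}{(1+S_i/c^2)(1+S_{i+1}/c^2)} .$$
Since $1+x\ge x^{1/4}$, we have $\max_i c^2\beta^c_i\le\sqrt c\,\sup_i g_iS_{i+1}^{-1/4}$. This supremum is almost surely finite, because $g_i=O(\log i)$ and $S_i\sim i$. With $N=\lceil c^2\rceil$, the law of large numbers also gives
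$$\|c^2\beta^c\|_2^2\ \ge\ (1+S_N/c^2)^{-4}\sum_{i<N}g_i^2\ \sim\ \frac{3c^2}{16}.$$
Thus $\kappa(\beta^c)\to0$ almost surely, and also in mean since $\kappa\le1$.

The function $\kappa$ is symmetric and continuous on $\ell^1\setminus\{0\}$. By Proposition 3.2, there are integers $N_1<N_2<\cdots$ such that, for each integer $c\ge1$ and all $n\ge N_c$,
$$c\sqrt n\le R_n\qquad\text{and}\qquad \mathbb E\,\kappa(\beta^{n,\lfloor c\sqrt n\rfloor})\le\mathbb E\,\kappa(\beta^c)+1/c .$$
Set $k_n=\lfloor c\sqrt n\rfloor$ for $N_c\le n<N_{c+1}$. Then $\kappa(\beta^{n,k_n})\to0$ in probability, and the quoted theorem applies. ∎

## 4. Minimal factorizations and laminations

We now turn the convergence of paths into convergence of chords.

| Notation | Meaning |
|---|---|
| $\Lambda(Y)$, $\Lambda_c$ | The chords coded by a path $Y$; those coded by $\mathcal VY^c$ |
| $F_k$ | The chords $\{a_j/n,b_j/n\}$ with $j\le k$ |
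| $P_k$ | The chords $\{x/n,\sigma_k(x)/n\}$ with $x\in[n]$ |
| $G_k$ | The chords $\{x/n,y/n\}$ with $x,y$ in the same cycle of $\sigma_k$ |

A *chord* is an unordered pair $\{s,t\}$ of points of $\mathbb R/\mathbb Z$. It is *trivial* if $s=t$. Two chords *cross* if they have four distinct endpoints that alternate around the circle. Crossing is an open condition.

A *chord set* is a closed set of chords containing all the trivial ones. Chord sets form a compact space for the Hausdorff distance, and the map
$$\Lambda\longmapsto L(\Lambda)=\bigcup_{\{s,t\}\in\Lambda}[e^{-2\pi \mathrm is},e^{-2\pi \mathrm it}]$$
is continuous.

We define $F_k$, $P_k$ and $G_k$ as in the table, adding all trivial chords. By (2), no two chords of $F_{n-1}$ cross. By Lemma 2.2,
$$F_k\cup P_k\subset G_k,\qquad L(F_k)=\dot{\mathcal F}_k\cup\mathbb S,\qquad L(P_k)=\dot{\mathcal P}_k\cup\mathbb S.\tag{6}$$

### 4.1. Laminations coded by paths

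The arguments of this subsection are variants of those in [Kor14, FK18], arranged to cover continuous and discontinuous paths together.

A *path* is a $1$-periodic left-continuous function with right limits and no downward jumps. It is lower semicontinuous, so it attains its minimum on every compact interval. A pair $(s,t)$ with $s\le t\le s+1$ is *level* for a path $Y$ if
$$Y(s)=Y(t)=\min_{[s,t]}Y .$$
Let $\Lambda(Y)$ be the set of chords given by level pairs. We call $Y$ *regular* if the following two properties hold, where local minima are understood in the weak sense.

**(R1)** Local minima at times that are distinct modulo $1$ have distinct values.

**(R2)** Every jump time $s$ is a local minimum, and $Y$ takes values below $Y(s+)$ in every interval $(s,s+\varepsilon)$.

**Lemma 4.1.** *For every $c\in[0,\infty]$, the path $Y^c$ is almost surely regular.*

*Proof.* This is clear for $c=0$. For $c=\infty$, it is the classical fact that the local minima of $\mathbf e$ are distinct. Let $0<c<\infty$, write $Y=Y^c$, and condition on $\beta=\beta^c$.

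The pure jump function $u\mapsto\sum_{j\ne i}\beta_j\mathbf 1_{\{U_j<u\}}$ has derivative $0$ almost everywhere, hence almost surely at the independent point $U_i$. Therefore
$$Y(U_i-\varepsilon)=Y(U_i)+\varepsilon+o(\varepsilon),\qquad Y(U_i+\varepsilon)=Y(U_i+)-\varepsilon+o(\varepsilon),$$
which gives (R2).

For (R1), it suffices to show that $\min_{[p,q]}Y\ne\min_{[p',q']}Y$ almost surely, for fixed rationals $p<q<p'<q'<p+1$. Work modulo $1$. Condition on the infinite set $N$ of indices $i$ for which $U_i$ lies in neither interval, and on the $U_i$ with $i\notin N$. The difference of the two minima is then a constant plus
$$\sum_{i\in N}\beta_i\mathbf 1_{\{U_i\in(q,p')\}},$$
where the indicators are independent with a common nondegenerate law.

Choose an infinite sequence in $N$ along which each $\beta_i$ is at most a third of the previous one, and condition also on all the other indicators. The value of the sum then determines all the remaining indicators, so each value has probability $0$. ∎

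**Lemma 4.2.** *Let $Y$ be a regular path.*

*(i) Suppose that $s_n\le t_n\le s_n+1$, that $(s_n,t_n)\to(s,t)$, and that $\max(Y(s_n),Y(t_n))-\min_{[s_n,t_n]}Y\to0$. Then $(s,t)$ is level. In particular, $\Lambda(Y)$ is closed.*

*(ii) Let $(s,t)$ be level, with $0<2\varepsilon<t-s<1$. There are $u_1<u_2<u_3<u_4$, the first two within $\varepsilon$ of $s$ and the last two within $\varepsilon$ of $t$, such that*
$$Y(u_4)<\min_{[u_1,u_2]}Y<\min_{[u_2,u_3]}Y.\tag{7}$$

*Proof.* For (i), we may assume that $s<t$ and that $Y(s_n)\to h\in\{Y(s),Y(s+)\}$. Then $Y(t_n)\to h$, and $Y\ge h$ on $(s,t)$. Property (R2) forces $h=Y(s)$. Left-continuity gives $Y(t)\ge h$, and lower semicontinuity gives $Y(t)\le h$.

For (ii), let $h=Y(s)$. If $t$ is not a local minimum, choose $u_4\in(t,t+\varepsilon)$ with $Y(u_4)<h$. There are three cases.

- *$Y$ takes the value $h$ in $(s,t)$.* By (R1), neither $s$ nor $t$ is a local minimum. Take $u_2=s$ and $u_3=t$. By left-continuity, $\min_{[u_1,s]}Y>Y(u_4)$ for $u_1<s$ close to $s$. This minimum is less than $h$ because $s$ is not a local minimum.
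- *$Y>h$ on $(s,t)$, and $t$ is not a local minimum.* Take $u_1=s$, $u_2=s+\varepsilon$ and $u_3=t-\varepsilon$.
- *$Y>h$ on $(s,t)$, and $t$ is a local minimum.* By (R1) and (R2), $Y$ is continuous at $s$. Take $u_2=s+\varepsilon$, $u_3=t-\varepsilon$ and $u_4=t$. Then take $u_1>s$ so close to $s$ that $Y(u_1)<\min_{[u_2,u_3]}Y$. ∎

We use (7) through the following observation. Let $Z$ be any path satisfying (7), and let $s'$ be the last point where $Z$ attains its minimum on $[u_1,u_3]$. Then
$$s'\in[u_1,u_2),\qquad Z>Z(s')\text{ on }(s',u_3],\qquad Z<Z(s')\text{ just before }u_4.\tag{8}$$

Set $\Lambda_c=\Lambda(\mathcal VY^c)$.

**Corollary 4.3.** *For every $c\in[0,\infty]$, the set $L(\Lambda_c)$ has the law of $\mathbf L_c$.*

*Proof.* For $c=0$, all chords of $\Lambda_0$ are trivial. For $c=\infty$, use Vervaat's theorem.

Otherwise, let $Z=\mathcal VY^c$. By Lemma 3.1, we may take $X^{\rm exc}_u=cZ(u+)$ on $[0,1)$. Every pair satisfying (1) is level for $Z$, since $Z$ has no downward jumps. Conversely, $Z$ is positive except at the integers, so a nontrivial chord of $\Lambda_c$ comes from a level pair in $(0,1)$. By Lemma 4.2 (ii) and (8), this pair is a limit of pairs satisfying (1). As $\Lambda_c$ is closed, the result follows. ∎

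### 4.2. Two deterministic convergence results

**Lemma 4.4.** *Let $Y_n$ be realizations of $Y^{n,k_n}$, and build $F_{k_n}$ from $Y_n$ as in Proposition 1.1. Suppose that $\lambda_nY_n$ converges uniformly to a regular path $Y$, for some $\lambda_n>0$. Then the time $\theta_n$ of the minimum of $Y_n$ converges modulo $1$ to that of $Y$, and $F_{k_n}\to\Lambda(\mathcal VY)$.*

*Proof.* By uniform convergence and lower semicontinuity, every limit point of $\theta_n$ minimizes $Y$. The minimizer is unique by (R1), which proves the first claim.

Let $\Gamma_n$ consist of the trivial chords and the chords $\{s,d_{Y_n}(s)\}$, where $s$ is a jump time of $Y_n$. The set $F_{k_n}$ is obtained by rotating $\Gamma_n$ by $-\theta_n$ and moving endpoints by at most $1/n$. It is thus enough to prove that $\Gamma_n\to\Lambda(Y)$.

The pairs $(s,d_{Y_n}(s))$ are level for $Y_n$. By uniform convergence and Lemma 4.2 (i), their limit points are level for $Y$.

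Conversely, take a nontrivial chord of $\Lambda(Y)$ and points $u_1,\dots,u_4$ as in Lemma 4.2 (ii). For large $n$, the strict inequalities (7) hold for $Y_n$. The point $s'$ of (8) is then a jump time of $Y_n$, because $Y_n$ decreases between its jumps. Moreover, $d_{Y_n}(s')\in[u_3,u_4]$. So $\Gamma_n$ contains a chord whose endpoints are within $\varepsilon$ of the given ones. ∎

**Lemma 4.5.** *For any sequence of prefixes, if $F_{k_n}\to\Lambda$ and $G_{k_n}\to\Lambda$, then $P_{k_n}\to\Lambda$.*

*Proof.* Since $P_{k_n}\subset G_{k_n}$, every subsequential limit of $P_{k_n}$ is contained in $\Lambda$. Fix such a subsequence and a nontrivial chord $\{s,t\}\in\Lambda$.

This chord is a limit of chords of $F_{k_n}$, each having both endpoints in some cycle $B_n$ of $\sigma_{k_n}$. After a further extraction, $B_n/n$ converges to a closed set $B\subset\mathbb R/\mathbb Z$ containing $s$ and $t$. All chords with endpoints in $B$ belong to $\lim G_{k_n}=\Lambda$. But $\Lambda=\lim F_{k_n}$ is non-crossing, so $B$ has at most three points.

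One of the two open arcs between $s$ and $t$ therefore misses $B$. Consider the points of $B_n/n$ closest to the midpoint of this arc on either side. They are consecutive in the increasing cycle $B_n$, so they form a chord of $P_{k_n}$. This chord tends to $\{s,t\}$. ∎

### 4.3. Convergence to $\mathbf L_c$ for finite $c$

**Proposition 4.6.** *If $k_n\ge0$ and $k_n/\sqrt n\to c\in[0,\infty)$, then $(F_{k_n},P_{k_n})\to(\Lambda_c,\Lambda_c)$ in distribution.*

*Proof.* Use the coupling of Proposition 3.2 and build the prefixes by Proposition 1.1. By Lemmas 4.1 and 4.4, $F_{k_n}\to\Lambda_c$ almost surely.

Write $\delta_n$ and $\eta_n$ for the quantities in Lemma 2.3. Since $\mathbb E[\delta_n/n]\to0$, every subsequence has a further subsequence along which $\delta_n/n\to0$ almost surely. We argue along the latter.

Let $x_n<y_n$ lie in the same cycle of $\sigma_{k_n}$. By Lemma 2.3, uniform convergence and Lemma 4.2 (i), every limit point of
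$$\Big(\theta_n+\frac{x_n-\eta_n}n,\ \theta_n+\frac{y_n-\eta_n}n\Big)$$
is level for $Y^c$. As $\theta_n$ tends to the time of the minimum of $Y^c$, every limit point of $\{x_n/n,y_n/n\}$ lies in $\Lambda_c$. Since $G_{k_n}\supset F_{k_n}$, we get $G_{k_n}\to\Lambda_c$. Lemma 4.5 concludes the proof. ∎

### 4.4. Convergence to $\mathbf L_\infty$

We first recall why $\Lambda_\infty$ is *maximal*, meaning that every chord outside it crosses one of its chords. Let $Y$ be a continuous path and $\{s,t\}\notin\Lambda(Y)$, with $s<t<s+1$ and $Y(s)\ge Y(t)$. The minima of $Y$ on $[t-1,s]$ and on $[s,t]$ are both less than some $h<Y(s)$. The component of $\{Y>h\}$ containing $s$ is then an interval $(s',t')$ with $t-1<s'<s<t'<t$. The pair $(s',t')$ is level, and its chord crosses $\{s,t\}$.

**Proposition 4.7.** *If $K_n/\sqrt n\to\infty$, then $F_{K_n}\to\Lambda_\infty$ in distribution. If also $(n-K_n)/\sqrt n\to\infty$, then $(F_{K_n},P_{K_n})\to(\Lambda_\infty,\Lambda_\infty)$ in distribution.*

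*Proof.* Apply Proposition 3.3 with $R_n=K_n$ for the first claim, and with $R_n=\min(K_n,n-1-K_n)$ for the second. Lemma 4.4 shows that $F_{k_n}\to\Lambda_\infty$ in distribution. By Lemma 2.2 (ii), the same holds for the chord set $F'_n$ of the last $k_n$ factors.

By compactness and Skorokhod's representation theorem, it suffices to identify the limit along a subsequence on which
$$(F_{k_n},\,F'_n,\,F_{n-1},\,F_{K_n},\,G_{K_n},\,P_{K_n})$$
converges almost surely. The first two limits have the law of $\Lambda_\infty$, so they are maximal. The third limit is non-crossing and contains both. The three limits are therefore one and the same set $\Lambda$. Since $F_{k_n}\subset F_{K_n}\subset F_{n-1}$, we obtain $F_{K_n}\to\Lambda$.

For the second claim, each factor $t_j$ represented in $F'_n$ has $j>K_n$. By (2), its endpoints lie in a single atom of $I_1,\dots,I_{K_n}$. By Lemma 2.2 (i), its chord crosses no chord of $G_{K_n}$. So no chord of $\lim G_{K_n}$ crosses a chord of $\Lambda$, and maximality gives $\lim G_{K_n}\subset\Lambda$. Since $G_{K_n}\supset F_{K_n}$, we have $G_{K_n}\to\Lambda$, and Lemma 4.5 applies. ∎

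### 4.5. Completing the proof of Theorem 1.2

In all three cases, $K_n\to\infty$. By Proposition 1.1, the points $a_j/n$ with $1\le j\le K_n$, together with $0$, are within $1/n$ of a rotation of $K_n+1$ independent uniform points. Their largest gap therefore tends to $0$ in probability.

Both $\dot{\mathcal F}_{K_n}$ and $\dot{\mathcal P}_{K_n}$ contain the points $e^{-2\pi \mathrm ia_j/n}$. Adding $\mathbb S$ thus moves each of them by a distance tending to $0$ in probability. By (6), Corollary 4.3 and the continuity of $L$, it is enough to prove the theorem for $F_{K_n}$ and $P_{K_n}$, with $\Lambda_c$ in place of $\mathbf L_c$.

Assertion (i) is then Proposition 4.6. Assertion (ii) and the first half of (iii) are Proposition 4.7.

It remains to treat $P_{K_n}$ when $(n-K_n)/\sqrt n\to c<\infty$. Since $\sigma_{K_n}\rho_{K_n}=\gamma$, the point $y=\sigma_{K_n}(x)$ satisfies $\rho_{K_n}(y)=x+1$ modulo $n$. So $P_{K_n}$ is within $1/n$ of the chord set formed by the pairs $\{y/n,\rho_{K_n}(y)/n\}$. By Lemma 2.2 (ii), this set has the law of $P_{n-1-K_n}$. The latter converges in distribution to $\Lambda_c$ by Proposition 4.6, which does not require $k_n\to\infty$. ∎
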